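\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tp}{\mathsf T}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The $q$-PVI tau function]{Bilinear equations and connection formula for the $q$-Painlev\'e VI tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

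\begin{abstract}
Jimbo, Nagoya and Sakai expressed solutions of the $q$-Painlev\'e VI equation through Fourier series of Nekrasov functions, under a convergence assumption, and conjectured eight bilinear equations for these series. We prove the conjecture and obtain the solution formula unconditionally. We find the exact radius of convergence and continue the tau function to all times. We also solve its connection problem between $t=0$ and $t=\infty$. The connection constant is a product of elliptic gamma functions.
\end{abstract}
\maketitle

\section{Introduction}

The tau function of the sixth Painlev\'e equation is known in great detail. It is a Fourier series of $c=1$ conformal blocks \cite{GIL}, \cite{ILTe}, it is a Fredholm determinant \cite{GL}, and the constant relating its expansions at two critical points is a product of Barnes functions \cite{ILTy}, \cite{ILP}. In the $q$-difference setting a comparable picture exists for $q$PIII$_3$. There the series was proposed in \cite{BS1} and its bilinear equations were proved in \cite{BS2}, \cite{MN}. Gavrylenko \cite{Ga} identified it with a Fredholm determinant and solved its connection problem in terms of elliptic gamma functions.

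For the $q$-Painlev\'e VI ($q$PVI) equation \cite{JS}, the series was introduced by Jimbo, Nagoya and Sakai. Their main result \cite[Theorem 3.3]{JNS} writes the unknowns $y,z$ through four tau functions, provided that certain sums of five point conformal blocks converge. Guided by \cite{Sa} and \cite{TM}, they also conjectured eight bilinear equations and a factorized formula for $z$ \cite[Conjecture 3.4]{JNS}. Stoyan \cite{St} derived the bilinear equations from blowup relations which are themselves conjectural; see also \cite{KW} for an approach from gauge theory. Desiraju and Roffelsen \cite{DR} recently constructed an analytic tau function as a Fredholm determinant, for real $q$ and non-resonant parameters. They obtained formulas for $y,z$ of the same shape as in \cite{JNS}, but left open the relation of their determinant to the series. For the functions $y,z$ themselves, local expansions and the connection problem were treated by Mano \cite{Ma} and Roffelsen \cite{Ro}. Convergence of Nekrasov functions in other regimes is studied in \cite{FM}, \cite{ABT}, \cite{LF}.

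We prove the following about the series of \cite{JNS}, for any complex $q$ with $0<|q|<1$.
\begin{enumerate}
\item It converges for $0<|t|<\min(|q^{2\theta_1-1}|,|q^{2\theta_t-1}|)$, and this radius is generically exact. Multiplied by two explicit infinite products, it is entire in $\log t$ (Theorem \ref{thm-conv}).
\item The conjecture holds in full, for all parameters at which the series is defined, and the resulting $y,z$ solve $q$PVI (Theorems \ref{thm-bilin} and \ref{thm-sol}). The excluded resonant exponents are reached by a limit (Proposition \ref{prop-log}).
\item Its expansions at $t=0$ and $t=\infty$ are related by an explicit product of elliptic gamma functions (Theorem \ref{thm-conn}).
\end{enumerate}
The five point series of \cite{JNS} are not used, and we make no claim about their convergence.

We regard the series as a sum over Maya diagrams, as in \cite{NO}. The bilinear equations come from moving one particle between two diagrams and applying the residue theorem, which is the classical mechanism behind the Hirota--Miwa equation \cite{Mi}. The analytic results start from a Cauchy determinant form of the summand, of the kind used in \cite{BO}, \cite{GL}, \cite{Ga}. For the connection formula we write the sum as the determinant of a Schur complement of a block Toeplitz operator, and then change the pivot. The link between tau functions and Toeplitz operators is taken from \cite{Wi}, \cite{CGL}. All of this works for the gauge group $U(N)$ with $2N$ flavors.

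Section 2 treats general $N$. Section 3 specializes to $N=2$ and contains the results on $q$PVI. The Toeplitz computation is carried out in the Appendix.
\bigskip

\textit{Notation.}\quad We fix a value of $\log q$. The time $t$ lies on the universal cover of $\C^\times$, and $\ol f(t)=f(qt)$, $\ul f(t)=f(q^{-1}t)$. With $(x;q)_\infty=\prod_{j\ge0}(1-q^jx)$ and $(x;q,q)_\infty=\prod_{j\ge0}(1-q^jx)^{j+1}$, put
\begin{gather*}
g(x)=(qx;q,q)_\infty,\qquad \gamma(x)=g(x)/g(x^{-1}),\qquad \kappa=q^{1/2}-q^{-1/2},\\
\Theta(x)=(x;q)_\infty(q/x;q)_\infty,\qquad \vartheta(x)=\Theta(q^{1/2}x).
\end{gather*}
Thus $1/\gamma(x)$ is the elliptic gamma function $\Gamma(qx;q,q)$, and
\[
\vartheta(x^{-1})=\vartheta(x),\qquad \vartheta(qx)=-q^{-1/2}x^{-1}\vartheta(x),\qquad \vartheta(q^{1/2}x)=\Theta(x^{-1}).
\]
Let $F=\sum n_ax_a$ be a finite sum of monomials with integer coefficients. We write $F^*=\sum n_ax_a^{-1}$, so that $\kappa^*=-\kappa$, and
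\[
E[F]=\prod(1-x_a)^{n_a},\qquad f[F]=\prod f(x_a)^{n_a}\quad(f=g,\gamma,\Theta).
\]
We apply $E$ also to $F/\kappa$ and $F/\kappa^2$, expanded in increasing powers of $q$. For example, $E[-x/\kappa]=(q^{1/2}x;q)_\infty$ and $E[x/\kappa^2]=g(x)$. For a list $u=(u_1,u_2,\dots)$, the capital letter $U$ is the formal sum of its entries, $\pr u$ is their product, and $u^{-1}$ is the list of inverses.

Let $\Lambda$ be the set of partitions. For $\square=(i,j)$ put $a_\lambda(\square)=\lambda_i-j$ and $\ell_\lambda(\square)=\lambda'_j-i$. The Nekrasov factor is
\[
N_{\lambda,\mu}(x)=\prod_{\square\in\lambda}(1-q^{-\ell_\lambda(\square)-a_\mu(\square)-1}x)\prod_{\square\in\mu}(1-q^{a_\lambda(\square)+\ell_\mu(\square)+1}x).
\]

\section{Nekrasov sums of rank $N$}

Throughout this section $N\ge2$. The parameters are the time $t$, exponents $\bsig\in\C^N$, twists $\bs\in(\C^\times)^N$ and masses $m\in(\C^\times)^{2N}$. We put $u_i=q^{\sigma_i}$ and always assume that $u_i/u_j\notin q^\Z$ for $i\ne j$. We split $M=M_1+M_2$, where $M_1=m_1+\dots+m_N$.

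\subsection{Maya diagrams}
Let
\[
L=L_+\cup L_-,\qquad L_\pm=\{\sigma_i\pm(k+\half)\mid 1\le i\le N,\ k\in\Z_{\ge0}\}.
\]
The map $\xi\mapsto q^\xi$ is injective on $L$. Put $s(\xi)=s_i$ for $\xi\in\sigma_i+\frac12+\Z$. A \emph{configuration} is a subset $X\subset L$ whose sets of particles $X_+=X\cap L_+$ and holes $X_-=L_-\setminus X$ are finite. Its charge is $k(X)=|X_+|-|X_-|$. Define
\begin{align}
e(X)&=\frac12\sum_i\sigma_i^2+\sum_{\xi\in X_+}\xi-\sum_{\eta\in X_-}\eta,\qquad
W_X=U+\kappa\Bigl(\sum_{\xi\in X_+}q^\xi-\sum_{\eta\in X_-}q^\eta\Bigr),\notag\\
w(X)&=\frac{\prod_{\xi\in X_+}s(\xi)}{\prod_{\eta\in X_-}s(\eta)}\;t^{e(X)}\,
E\Bigl[\frac{M_1W_X^*+W_XM_2^*-W_XW_X^*}{\kappa^2}\Bigr].\label{weight}
\end{align}
We study the sums
\[
S_k=S_k(m;\bsig,\bs,t)=\sum_{k(X)=k}w(X).
\]
Configurations correspond bijectively to pairs $(n,\boldsymbol\lambda)\in\Z^N\times\Lambda^N$ by
\[
X=\{\sigma_i+n_i+\lambda^{(i)}_j-j+\half\mid 1\le i\le N,\ j\ge1\}.
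\]

\begin{lem}\label{lem-nek}
We have $k(X)=\sum n_i$ and $e(X)=\frac12\sum(\sigma_i+n_i)^2+\sum|\lambda^{(i)}|$. With $\hat u_i=q^{n_i}u_i$,
\begin{equation}\label{nek}
w(X)=\bs^nt^{e(X)}\prod_{i,j=1}^N
\frac{g(m_j/\hat u_i)\,g(\hat u_i/m_{N+j})}{g(\hat u_i/\hat u_j)}\cdot
\frac{N_{\emptyset,\lambda^{(i)}}(m_j/\hat u_i)\,N_{\lambda^{(i)},\emptyset}(\hat u_i/m_{N+j})}{N_{\lambda^{(i)},\lambda^{(j)}}(\hat u_i/\hat u_j)}.
\end{equation}
In particular $w(X)$ is holomorphic in all parameters.
\end{lem}
\begin{proof}
Put $\chi_\lambda=\sum_{(a,b)\in\lambda}q^{b-a}$. The formulas for $k(X)$ and $e(X)$, as well as
$W_X=\sum_i\hat u_i(1+\kappa^2\chi_{\lambda^{(i)}})$,
are telescoping sums when all partitions are empty. They persist when a box is added, since this moves one element of $X$ by $+1$. The character formula of \cite[Theorem 2.11]{NY}, with mutually inverse equivariant parameters, reads
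\[
\chi_\lambda+\chi_\mu^*+\kappa^2\chi_\lambda\chi_\mu^*
=\sum_{\square\in\lambda}q^{-\ell_\lambda(\square)-a_\mu(\square)-1}+\sum_{\square\in\mu}q^{a_\lambda(\square)+\ell_\mu(\square)+1}.
\]
Hence $E[x(1+\kappa^2\chi_\lambda)(1+\kappa^2\chi_\mu^*)/\kappa^2]=g(x)N_{\lambda,\mu}(x)$, which gives \eqref{nek}.
\end{proof}

The sum $S_0$ is unchanged if all $s_i$ are multiplied by a common factor. Put
\[
m^\vee=(m_{N+1}^{-1},\dots,m_{2N}^{-1},m_1^{-1},\dots,m_N^{-1}).
\]
The following identities hold term by term, for $n\in\Z^N$ and $c\in\C$:
\begin{align}
S_{n_1+\dots+n_N}(m;\bsig,\bs,t)&=\bs^nS_0(m;\bsig+n,\bs,t),\label{sym1}\\
S_0(q^cm;\bsig+(c,\dots,c),\bs,t)&=t^{c\sum\sigma_i+Nc^2/2}S_0(m;\bsig,\bs,t),\label{sym2}\\
S_0(m^\vee;-\bsig,\bs^{-1},t)&=S_0(m;\bsig,\bs,t).\label{sym3}
\end{align}
The first two are read off from \eqref{nek}. For the third, use the map $X\mapsto-(L\setminus X)$, which preserves $e(X)$ and sends $W_X$ to $W_X^*$.

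\subsection{Convergence and continuation}
Suppose for the moment that
\begin{equation}\label{gen}
u_i/m_k\notin q^\Z\qquad\text{for all } i,k.
\end{equation}
Then $w(L_-)\ne0$. The function
\[
\varphi(x)=\prod_{i=1}^N\frac{(q^{1/2}m_i/x;q)_\infty\,(q^{1/2}x/u_i;q)_\infty}{(q^{1/2}u_i/x;q)_\infty\,(q^{1/2}x/m_{N+i};q)_\infty}
\]
has simple poles on $q^{L_+}$ and simple zeros on $q^{L_-}$. For $\xi\in L_+$ and $\eta\in L_-$ set
\begin{equation}\label{munu}
\mu(\xi)=s(\xi)t^\xi\Res_{x=q^\xi}\varphi(x)\,dx,\qquad
\nu(\eta)=s(\eta)^{-1}t^{-\eta}\Res_{y=q^\eta}\frac{dy}{y^2\varphi(y)}.
\end{equation}

\begin{lem}\label{lem-cauchy}
Let $X_+=\{\xi_1,\dots,\xi_r\}$, $X_-=\{\eta_1,\dots,\eta_r\}$, $x_a=q^{\xi_a}$ and $y_a=q^{\eta_a}$. Then
\[
\frac{w(X)}{w(L_-)}=\det\Bigl(\frac1{1-x_a/y_b}\Bigr)^2\,\prod_{a=1}^r\mu(\xi_a)\nu(\eta_a).
\]
\end{lem}
\begin{proof}
We have $\varphi=E[\Phi]$, where $\Phi(x)=\bigl((U-M_1)/x+x(M_2-U)^*\bigr)/\kappa$. Let $K=\sum(x_a-y_a)$. The arguments of $E$ in $w(X)$ and $w(L_-)$ differ by
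\[
\sum_a(\Phi(x_a)+1)+\sum_a(1-\Phi(y_a))+(KK^*-2r),
\]
and none of these summands contains the monomial $1$. Now
\[
E[\Phi(x_a)+1]=\Res_{x=x_a}\varphi(x)\frac{dx}x,\qquad E[1-\Phi(y_a)]=-\Res_{y=y_a}\frac{dy}{y\varphi(y)}.
\]
By Cauchy's determinant formula,
\[
E[KK^*-2r]=\det\Bigl(\frac1{1-x_a/y_b}\Bigr)\det\Bigl(\frac1{1-y_b/x_a}\Bigr)
=\det\Bigl(\frac1{1-x_a/y_b}\Bigr)^2\prod_a\Bigl(-\frac{x_a}{y_a}\Bigr).
\]
Multiplying these factors gives the lemma.
\end{proof}

Regard $\mu$ and $\nu$ as measures on $q^{L_+}$ and $q^{L_-}$. Then
\begin{equation}\label{Dsum}
\D:=\frac{S_0}{w(L_-)}=\sum_{r\ge0}\D_r,\qquad
\D_r=\frac1{(r!)^2}\int\det\Bigl(\frac1{1-x_a/y_b}\Bigr)^2\prod_{a=1}^rd\mu(x_a)\,d\nu(y_a).
\end{equation}
Introduce
\begin{alignat*}{2}
\zeta_0&=qt\prod_{i=1}^N\frac{m_i}{u_i},&\qquad
\varphi_0(x)&=\frac{\prod_{i=1}^N(q^{1/2}x/u_i;q)_\infty^2}{\prod_{k=1}^{2N}(q^{1/2}x/m_k;q)_\infty},\\
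\zeta_\infty&=qt\prod_{i=1}^N\frac{u_i}{m_{N+i}},&
\varphi_\infty(y)&=\frac{\prod_{i=1}^N(q^{1/2}u_i/y;q)_\infty^2}{\prod_{k=1}^{2N}(q^{1/2}m_k/y;q)_\infty}.
\end{alignat*}
We have $\varphi=\varphi_0\prod_i\vartheta(x/m_i)/\vartheta(x/u_i)$ and $1/\varphi=\varphi_\infty\prod_i\vartheta(x/m_{N+i})/\vartheta(x/u_i)$. The quasi-periodicity of $\vartheta$ therefore gives, for $k\ge0$,
\begin{equation}\label{geom}
\mu(\sigma_i+k+\half)=c_i\,\zeta_0^k\,\varphi_0(q^{k+1/2}u_i),\qquad
\nu(\sigma_i-k-\half)=c_i'\,\zeta_\infty^k\,\varphi_\infty(q^{-k-1/2}u_i).
\end{equation}
Here $c_i,c_i'$ are independent of $k$ and holomorphic in the parameters.

In the next theorem \eqref{gen} is not assumed.

\begin{thm}\label{thm-an}
The series $S_0$ converges absolutely and locally uniformly in the domain $|\zeta_0|,|\zeta_\infty|<1$. The product $(\zeta_0;q,q)_\infty(\zeta_\infty;q,q)_\infty S_0$ extends holomorphically to all $(m,\bsig,\bs,\log t)$.
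\end{thm}
\begin{proof}
We use the following standard fact. Given a hypersurface, each point has a polydisc neighborhood, in suitable local coordinates, whose distinguished boundary misses the hypersurface. By Cauchy's formula, a series of holomorphic functions which converges absolutely and locally uniformly off a hypersurface thus does so everywhere.

In Steps 1--3, $(m,\bsig)$ varies in a small neighborhood of a point satisfying \eqref{gen}.

\emph{Step 1: convergence.} If $|\zeta_0|,|\zeta_\infty|<1$, then $\mu$ and $\nu$ have finite total variation by \eqref{geom}. The kernel $(1-x/y)^{-1}$ is bounded on $q^{L_+}\times q^{L_-}$. By Hadamard's inequality, the sum of the absolute values of the terms of $\D_r$ is at most $c^rr^r/(r!)^2$, with $c$ locally uniform. This is summable in $r$.

\emph{Step 2: continuation.} Take $\varepsilon>0$ so small that $\varphi_0$ is holomorphic on $|x|\le\varepsilon$, that $\varphi_\infty$ is holomorphic on $|y|\ge1/\varepsilon$, and that the kernel is bounded on
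\[
\bigl(q^{L_+}\cup\{|x|\le\varepsilon\}\bigr)\times\bigl(q^{L_-}\cup\{|y|\ge1/\varepsilon\}\bigr).
\]
Take $l$ such that the points $p_i=q^{l+1/2}u_i$ satisfy $|p_i|<\varepsilon/2$. These choices do not involve $t$. If $F$ is holomorphic on $|x|\le\varepsilon$ and $|\zeta_0|<1$, Taylor expansion gives
\begin{equation}\label{tail}
\sum_ic_i\sum_{k\ge l}\zeta_0^k(\varphi_0F)(q^{k+1/2}u_i)
=\oint_{|x|=\varepsilon}\ \sum_{j\ge0}\frac{\zeta_0^l\sum_ic_i(p_i/x)^j}{1-q^j\zeta_0}\,\varphi_0(x)F(x)\frac{dx}{2\pi \mathrm ix}.
\end{equation}
In \eqref{Dsum} we may therefore replace the tail $k\ge l$ of $\mu$ by the measure on the right. The resulting measure $\tilde\mu$ is defined, with locally bounded total variation, whenever $(\zeta_0;q,q)_\infty\neq0$. Define $\tilde\nu$ in the same way, using the variable $1/y$. The estimate of Step 1 applies to $\tilde\mu,\tilde\nu$. It continues $\D$ to all $t$ with $(\zeta_0;q,q)_\infty(\zeta_\infty;q,q)_\infty\ne0$.

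\emph{Step 3: order of the poles.} Near $\zeta_0=q^{-j}$, formula \eqref{tail} shows that $\tilde\mu$ is the sum of a regular measure and $J/(1-q^j\zeta_0)$, where $J(F)$ is a holomorphic multiple of the coefficient of $x^j$ in $\varphi_0F$. Applied in $d$ of the variables $x_a$, the functional $J$ extracts a Taylor coefficient of total degree $dj$. The integrand of \eqref{Dsum} is divisible by the squared Vandermonde determinant of these variables, which is homogeneous of degree $d(d-1)$. So the result is zero unless $d\le j+1$. The same holds for $\tilde\nu$. Hence each term $(\zeta_0;q,q)_\infty(\zeta_\infty;q,q)_\infty\D_r$ is holomorphic, and by the fact recalled above so is their sum.

\emph{Step 4: removal of \eqref{gen}.} Condition \eqref{gen} fails on a hypersurface in the variables $(m,\bsig)$, and each $w(X)$ is holomorphic there. This gives the convergence statement. Cauchy's integral in $(m,\bsig)$, over a distinguished boundary missing this hypersurface, is holomorphic for all $\log t$ and represents $(\zeta_0;q,q)_\infty(\zeta_\infty;q,q)_\infty S_0$ for small $|t|$. It is the required extension.
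\end{proof}

By \eqref{sym1}, every $S_k$ converges for small $|t|$ and is meromorphic in $\log t$. From now on $S_k$ and $\D$ denote the continued functions.

\subsection{A bilinear identity}
For signs $\epsilon,\epsilon'$, let $w^{\epsilon\epsilon'}$ and $S_k^{\epsilon\epsilon'}(t)$ be obtained from $w$ and $S_k$ by the substitution $(m_1,m_2)\mapsto(q^{\epsilon/2}m_1,q^{\epsilon'/2}m_2)$.

\begin{prop}\label{prop-hirota}
Let $\alpha,\beta\in\{0,1,2\}$, $t_1=q^{\alpha-\beta}t_2$ and $m_1\neq m_2$. Then
\begin{align*}
&\frac{m_1^{\alpha-1}S_0^{-+}(t_1)S_0^{+-}(t_2)-m_2^{\alpha-1}S_0^{+-}(t_1)S_0^{-+}(t_2)}{m_1-m_2}\\
&\qquad+\frac{\delta_{\alpha,0}}{m_1m_2}S_0^{++}(t_1)S_0^{--}(t_2)-\delta_{\alpha,2}\,S_0^{++}(t_1/q)S_0^{--}(qt_2)\\
&=\delta_{\beta,2}\,S_1^{++}(t_1)S_{-1}^{--}(t_2)-\delta_{\beta,0}\,S_1^{++}(t_1/q)S_{-1}^{--}(qt_2).
\end{align*}
\end{prop}
\begin{proof}
By Theorem \ref{thm-an} we may take the masses generic and $|t_2|$ small. Introduce the convergent products
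\[
P_X(x)=\prod_{\xi\in X}(1-xq^{-\xi})=E\Bigl[-\frac{xW_X^*}\kappa\Bigr],\qquad
H_X(x)=\prod_{\xi\in L\setminus X}(1-q^\xi/x)=E\Bigl[-\frac{W_X}{\kappa x}\Bigr].
\]
From \eqref{weight} we get
\begin{equation}\label{mass}
w^{-\epsilon}(X)=P_X(m_1)\,w^{+\epsilon}(X),\qquad w^{\epsilon-}(X)=P_X(m_2)\,w^{\epsilon+}(X).
\end{equation}
Let $\xi\in L\setminus X$ and $x=q^\xi$. Since $W_{X\cup\xi}=W_X+\kappa x$, we also get
\begin{equation}\label{add}
\frac{w(X\cup\xi)}{w(X)}=s(\xi)\,t^\xi\,E\Bigl[\frac{xM_2^*-M_1/x}\kappa\Bigr]\frac{P_X(x)}{H_{X\cup\xi}(x)}.
\end{equation}
The quotient $R_{X,Y}=P_X/P_Y$ is a rational function with $R_{X,Y}(0)=1$, and
\begin{equation}\label{RH}
R_{X,Y}(x)=(-x)^{k(X)-k(Y)}q^{e(Y)-e(X)}\frac{H_Y(x)}{H_X(x)}.
\end{equation}
The last quotient tends to $1$ as $x\to\infty$.

Write $w_1$ for $w^{++}$ at time $t_1$, and $w_2$ for $w^{--}$ at time $t_2$. Suppose that $k(X)=0$, $k(Y)=-1$, $\xi\in L\setminus(X\cup Y)$ and $x=q^\xi$. Then \eqref{add} and \eqref{RH} give
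\begin{equation}\label{move}
\frac{w_1(X\cup\xi)\,w_2(Y)}{w_1(X)\,w_2(Y\cup\xi)}
=-\frac{x^{\alpha-\beta+1}\,q^{e(X)-e(Y)}}{(x-m_1)(x-m_2)}\,R_{X,Y}(x)^2.
\end{equation}
To pairs of configurations of charges $(0,0)$ and $(1,-1)$ we attach, respectively, the rational differentials
\begin{align*}
\omega_{X,Y}&=w_1(X)w_2(Y)\,\frac{x^{\alpha-1}R_{X,Y}(x)}{(x-m_1)(x-m_2)}\,dx,\\
\omega'_{X,Y}&=-w_1(X)w_2(Y)\,q^{e(Y)-e(X)}x^{\beta-1}R_{Y,X}(x)\,dx.
\end{align*}
In both families the poles on $q^L$ are simple and are indexed by the triples $(X,Y,\xi)$ appearing in \eqref{move}. That equation says exactly that
\[
\Res_{x=q^\xi}\omega_{X,Y\cup\xi}=\Res_{x=q^\xi}\omega'_{X\cup\xi,Y}.
\]
The sum of the values of $e$ is the same for the two pairs in this formula. By Lemma \ref{lem-nek}, only finitely many pairs have a given value of this sum. Add up the forms $\omega$, and separately the forms $\omega'$, over those pairs. The two resulting differentials have the same total residue on $q^L$, and hence the same total residue off $q^L$.

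By \eqref{mass} and \eqref{RH}, the residues of $\omega_{X,Y}$ at $m_1,m_2,0,\infty$ are
\begin{gather*}
\frac{m_1^{\alpha-1}w^{-+}(X)w^{+-}(Y)}{m_1-m_2},\qquad \frac{m_2^{\alpha-1}w^{+-}(X)w^{-+}(Y)}{m_2-m_1},\\
\frac{\delta_{\alpha,0}}{m_1m_2}w_1(X)w_2(Y),\qquad-\delta_{\alpha,2}\,q^{e(Y)-e(X)}w_1(X)w_2(Y),
\end{gather*}
where $X$ is weighted at time $t_1$ and $Y$ at time $t_2$. The residues of $\omega'_{X,Y}$ at $0,\infty$ are
\[
-\delta_{\beta,0}\,q^{e(Y)-e(X)}w_1(X)w_2(Y),\qquad\delta_{\beta,2}\,w_1(X)w_2(Y).
\]
The factor $q^{e(Y)-e(X)}$ changes the times to $(t_1/q,qt_2)$. Each of these six expressions is absolutely summable over all pairs, and summation gives the proposition.
\end{proof}

\subsection{Duality}\label{sec-dual}
We now trade $(\bs,t)$ for a second list $v\in(\C^\times)^N$. Call a triple $(u,v,m)$ \emph{regular} if none of the numbers
\[
\frac{u_i}{u_j},\ \frac{v_i}{v_j}\ \ (i\ne j),\qquad \frac{u_i}{v_j},\quad\frac{u_i}{m_k},\quad\frac{v_j}{m_k},\quad\frac{\pr v}{\pr u},\quad\frac{\pr u\pr v}{\pr m}
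\]
lies in $q^\Z$. Regular triples form a connected open subset of $(\C^\times)^{4N}$. For such a triple put
\begin{equation}\label{psi}
\psi(x)=\prod_{i=1}^N\frac{\vartheta(x/v_i)}{\vartheta(x/m_i)},\qquad t=\prod_{i=1}^N\frac{v_i}{m_i},\qquad s_i=t^{-\sigma_i-1/2}\psi(q^{1/2}u_i),
\end{equation}
with any choice of the logarithms $\sigma_i$ and $\log t$. Since $\psi(qx)=t\psi(x)$, we have $s(\xi)t^\xi=\psi(q^\xi)$ on $L$. Define
\[
A_+(x)=\prod_i(q^{1/2}x/u_i;q)_\infty,\qquad A_-(x)=\prod_i(q^{1/2}u_i/x;q)_\infty,\qquad A=A_+A_-.
\]
Define $B_\pm,B$ in the same way from $v$, and $\Delta_\pm,\Delta$ from the $2N$ entries of $m$. Then
\begin{equation}\label{f}
\mu(\xi)=\Res_{x=q^\xi}f(x)\,dx,\qquad\nu(\eta)=\Res_{y=q^\eta}\frac{dy}{y^2f(y)},\qquad f=\varphi\psi=\frac{BA_+}{A_-\Delta_+},
\end{equation}
and $\zeta_0=q\pr v/\pr u$, $\zeta_\infty=q\pr u\pr v/\pr m$. Thus $\mu,\nu,\tilde\mu,\tilde\nu$ do not depend on the logarithms, and $\D$ becomes a single-valued holomorphic function $\D(u,v,m)$ of a regular triple. So does
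\begin{equation}\label{Sc}
\Sc(u,v,m):=t^{-\sum\sigma_i^2/2}S_0=g[M_1U^*+UM_2^*-UU^*]\,\D(u,v,m).
\end{equation}
By \eqref{sym2}, both are invariant under a simultaneous rescaling of $u,v,m$.

\begin{thm}\label{thm-dual}
For every regular triple,
\[
\D(u,v,m)=g[(V-U)(M-U-V)^*]\;\D(v,u,m).
\]
\end{thm}

The proof is given in the Appendix. The theorem exchanges the time with a product of mass parameters. It is an analytic counterpart, for the Fourier sum, of the fiber-base symmetry of a single Nekrasov function \cite{MPTY}, \cite{FOS}. Two applications of it invert the time.

\begin{cor}\label{cor-conn}
Let $(u,v,m)$ and $(u',v,m)$ be regular, with $\pr u\pr{u'}=\pr m$. Suppose that
\begin{equation}\label{saddle}
\Theta[(U+U'-M)/v_j]\quad\text{does not depend on } j.
\end{equation}
Then
\[
\Sc(u,v,m)=\gamma\bigl[M_1U^*+M_2U'^*+V(M-U-U')^*\bigr]\;\Sc(u'^{-1},v^{-1},m^\vee).
\]
\end{cor}
\begin{proof}
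Apply \eqref{psi} to the triples $(v,u,m)$ and $(v^{-1},u'^{-1},m^\vee)$, with opposite exponents, and call the resulting functions $\psi_1$ and $\psi_2$. The two times agree because $\pr u\pr{u'}=\pr m$. The product $\psi_1(x)\psi_2(1/x)$ is invariant under $x\mapsto qx$, and its value at $q^{1/2}v_j$ is the number \eqref{saddle}. So the two lists of twists are inverse to each other up to a common factor, and \eqref{sym3} gives
\[
\D(v,u,m)=\D(v^{-1},u'^{-1},m^\vee).
\]
Apply Theorem \ref{thm-dual} on both sides and use \eqref{Sc}. We get $\Sc(u,v,m)=g[F]\,\Sc(u'^{-1},v^{-1},m^\vee)$ with
\begin{align*}
F={}&(M_1U^*+UM_2^*-UU^*)+(V-U)(M-U-V)^*\\
&+(U'-V)^*(M-U'-V)-(M_2^*U'+U'^*M_1-U'U'^*).
\end{align*}
Expanding, we find $F=F_0-F_0^*$ with $F_0=M_1U^*+M_2U'^*+V(M-U-U')^*$. Hence $g[F]=\gamma[F_0]$.
\end{proof}

We shall need a classical interpolation property. Let $\Oc(p)$ be the space of holomorphic functions on $\C^\times$ with $F(qx)=p\,(-q^{1/2}x)^{-N}F(x)$. It has dimension $N$, and its elements are the multiples of the products $\prod_{i=1}^N\vartheta(x/r_i)$ with $\pr r=p$. So if $p/\pr u\notin q^\Z$, there is exactly one element with prescribed values at the $N$ points $q^{1/2}u_i$. In particular, if $u_i/v_j$ and $\pr u\pr v/\pr m$ are not in $q^\Z$, there is a unique pair
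\begin{equation}\label{ABCD}
C\in\Oc(\pr m/\pr v),\quad D\in\Oc(\pr m/\pr u)\qquad\text{with}\qquad AD-BC=\Delta.
\end{equation}
Indeed, $C$ must interpolate $-\Delta/B$ at these points, and then $\Delta+BC$ is divisible by $A$.

\section{The $q$-Painlev\'e VI tau function}

\subsection{Analytic properties}
Let $\theta=(\theta_0,\theta_t,\theta_1,\theta_\infty)\in\C^4$, $s\in\C^\times$ and $q^{2\sigma}\notin q^\Z$. The tau function of \cite{JNS} is
\begin{equation}\label{tau}
\tau(\theta;\sigma,s,t)=\sum_{n\in\Z}s^nt^{(\sigma+n)^2-\theta_t^2-\theta_0^2}\,\mathcal C(\sigma+n)\,Z(\sigma+n,t),
\end{equation}
where
\begin{align*}
\mathcal C(\sigma)&=\frac{\prod_{\epsilon,\epsilon'=\pm}G_q(1+\epsilon\theta_\infty-\theta_1+\epsilon'\sigma)\,G_q(1+\epsilon\sigma-\theta_t+\epsilon'\theta_0)}{G_q(1+2\sigma)\,G_q(1-2\sigma)},\\
Z(\sigma,t)&=\sum_{\lambda_+,\lambda_-\in\Lambda}t^{|\lambda_+|+|\lambda_-|}\prod_{\epsilon,\epsilon'=\pm}
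\frac{N_{\emptyset,\lambda_{\epsilon'}}(q^{\epsilon\theta_\infty-\theta_1-\epsilon'\sigma})\,N_{\lambda_\epsilon,\emptyset}(q^{\epsilon\sigma-\theta_t-\epsilon'\theta_0})}{N_{\lambda_\epsilon,\lambda_{\epsilon'}}(q^{(\epsilon-\epsilon')\sigma})},
\end{align*}
and $G_q(1+x)=g(q^x)g(1)^{-1}(q;q)_\infty^x(1-q)^{-x(x-1)/2}$.

Take $N=2$ and put
\begin{gather}
m=(q^{-\theta_1+\theta_\infty},\ q^{-\theta_1-\theta_\infty},\ q^{\theta_t+\theta_0},\ q^{\theta_t-\theta_0}),\label{m}\\
T(\theta;\sigma,s,t)=S_0\bigl(m;(\sigma,-\sigma),(s,1),t\bigr).\notag
\end{gather}
The powers of $(q;q)_\infty$ and $1-q$ in $\mathcal C(\sigma)$ do not depend on $\sigma$. So Lemma \ref{lem-nek} gives, term by term,
\begin{equation}\label{tauT}
\tau=\frac{(1-q)^{-2(\theta_0^2+\theta_t^2+\theta_1^2+\theta_\infty^2+\theta_1+\theta_t)}}{g(1)^4\,(q;q)_\infty^{4\theta_1+4\theta_t}}\;t^{-\theta_t^2-\theta_0^2}\;T.
\end{equation}

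\begin{thm}\label{thm-conv}
Put $R=\min(|q^{2\theta_1-1}|,|q^{2\theta_t-1}|)$ and $\Pi(t)=g(q^{-2\theta_1}t)\,g(q^{-2\theta_t}t)$.
\begin{enumerate}
\item The multiple series \eqref{tau} converges absolutely and locally uniformly for $0<|t|<R$.
\item The function $\Pi\tau$ extends holomorphically to all $(\theta,\sigma,s,\log t)$ with $q^{2\sigma}\notin q^\Z$. The function $\Pi Z$ is entire in $t$ and holomorphic in $(\theta,\sigma)$.
\item For $(\theta,\sigma)$ outside a countable union of proper analytic subsets, $Z$ has poles of order exactly $j$ at $t=q^{2\theta_1-j}$ and $t=q^{2\theta_t-j}$ for every $j\ge1$. In particular its radius of convergence is $R$.
\end{enumerate}
\end{thm}
\begin{proof}
Here $\zeta_0=q^{1-2\theta_1}t$ and $\zeta_\infty=q^{1-2\theta_t}t$, so the statements on $\tau$ follow from Theorem \ref{thm-an}. Under \eqref{gen}, $Z$ is the coefficient of $s^0$ in $\D$. Hence $\Pi Z$ is entire in $\log t$. Being a power series near $t=0$, it is entire in $t$. Condition \eqref{gen} is removed as in Step 4 above.

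For (3), specialize to $\sigma=\theta_1+\theta_\infty=\theta_0-\theta_t$, that is, $m_2=m_4=u_2$. Only $\lambda_-=\emptyset$ contributes. With $a=q^{-2\theta_1}$ and $b=q^{-2\theta_t}$ we get
\[
Z=\sum_{\lambda}t^{|\lambda|}\frac{N_{\emptyset,\lambda}(a)N_{\lambda,\emptyset}(b)}{N_{\lambda,\lambda}(1)}
=\exp\sum_{n\ge1}\frac{t^n}n\frac{(1-a^n)(1-b^n)}{(1-q^{-n})(1-q^n)}=\frac{g(t)g(abt)}{g(at)g(bt)}.
\]
The middle equality is the Cauchy identity for Schur functions combined with the hook-content formula \cite[I.3, I.4]{Mac}. If $a,b\notin q^\Z$, then $\Pi Z=g(t)g(abt)$ does not vanish at any zero of $\Pi$. So the values of $\Pi Z$ at $q^{2\theta_1-j}$ and $q^{2\theta_t-j}$ are nonzero holomorphic functions of $(\theta,\sigma)$. This proves (3).
\end{proof}

\subsection{Bilinear equations}
The eight functions $\tau_i$ of \cite[Section 3.3]{JNS} are obtained from $\tau$ by the following shifts of its arguments:
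\begin{align*}
\tau_1&:\ \theta_\infty+\half,&\tau_2&:\ \theta_\infty-\half,&\tau_3&:\ \theta_0+\half,\ \sigma+\half,&\tau_4&:\ \theta_0-\half,\ \sigma-\half,\\
\tau_5&:\ \theta_1-\half,&\tau_6&:\ \theta_1+\half,&\tau_7&:\ \theta_t-\half,\ \sigma+\half,&\tau_8&:\ \theta_t+\half,\ \sigma-\half.
\end{align*}
The next two theorems establish \cite[Conjecture 3.4]{JNS}.

\begin{thm}\label{thm-bilin}
For all $\theta\in\C^4$, $s\in\C^\times$ and $q^{2\sigma}\notin q^\Z$, the following identities of meromorphic functions of $\log t$ hold:
\begin{align}
&\tau_1\tau_2-q^{-2\theta_1}t\,\tau_3\tau_4-(1-q^{-2\theta_1}t)\,\tau_5\tau_6=0,\label{b1}\\
&\tau_1\tau_2-t\,\tau_3\tau_4-(1-q^{-2\theta_t}t)\,\ul{\tau_5}\ol{\tau_6}=0,\label{b2}\\
&\tau_1\tau_2-\tau_3\tau_4+(1-q^{-2\theta_1}t)\,q^{2\theta_t}\ul{\tau_7}\ol{\tau_8}=0,\label{b3}\\
&\tau_1\tau_2-q^{2\theta_t}\tau_3\tau_4+(1-q^{-2\theta_t}t)\,q^{2\theta_t}\tau_7\tau_8=0,\label{b4}\\
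&\ul{\tau_5}\tau_6+q^{-\theta_1-\theta_\infty+\theta_t-1/2}t\,\ul{\tau_7}\tau_8-\ul{\tau_1}\tau_2=0,\label{b5}\\
&\ul{\tau_5}\tau_6+q^{-\theta_1+\theta_\infty+\theta_t-1/2}t\,\ul{\tau_7}\tau_8-\tau_1\ul{\tau_2}=0,\label{b6}\\
&\ul{\tau_5}\tau_6+q^{\theta_0+2\theta_t}\ul{\tau_7}\tau_8-q^{\theta_t}\ul{\tau_3}\tau_4=0,\label{b7}\\
&\ul{\tau_5}\tau_6+q^{-\theta_0+2\theta_t}\ul{\tau_7}\tau_8-q^{\theta_t}\tau_3\ul{\tau_4}=0.\label{b8}
\end{align}
\end{thm}
\begin{proof}
By continuity we may assume $m_1\ne m_2$. Define $T_1,\dots,T_8$ from $T$ by the same shifts. By \eqref{m}, \eqref{sym1} and \eqref{sym2},
\begin{gather*}
S_0^{+-}=T_1,\qquad S_0^{-+}=T_2,\qquad S_0^{++}=T_5,\qquad S_0^{--}=T_6,\\
S_1^{++}=s\,t^{1/4}T_7,\qquad S_{-1}^{--}=s^{-1}t^{1/4}T_8.
\end{gather*}
Apply Proposition \ref{prop-hirota} with $t_2=t$. The cases $(\alpha,\beta)=(2,2)$ and $(0,0)$ give
\begin{equation}\label{T1}
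T_1T_2=\ul{T_5}\ol{T_6}+t^{1/2}T_7T_8=T_5T_6+q^{-2\theta_1}t^{1/2}\ul{T_7}\ol{T_8}.
\end{equation}
The cases $(0,1)$ and $(1,2)$ give
\begin{align*}
m_1\ul{T_1}T_2-m_2T_1\ul{T_2}&=(m_1-m_2)\,\ul{T_5}T_6,\\
T_1\ul{T_2}-\ul{T_1}T_2&=(m_1-m_2)\,q^{-1/4}t^{1/2}\ul{T_7}T_8.
\end{align*}
Solving these two equations, we obtain
\begin{equation}\label{T2}
\begin{aligned}
\ul{T_1}T_2&=\ul{T_5}T_6+q^{-\theta_1-\theta_\infty-1/4}t^{1/2}\ul{T_7}T_8,\\
T_1\ul{T_2}&=\ul{T_5}T_6+q^{-\theta_1+\theta_\infty-1/4}t^{1/2}\ul{T_7}T_8.
\end{aligned}
\end{equation}

By \eqref{sym3}, $T$ is invariant under the exchange $(\theta_1,\theta_\infty)\leftrightarrow(\theta_t,\theta_0)$. By \eqref{sym1}, the shift $\sigma\mapsto\sigma+1$ divides it by $s$. The exchange followed by $\sigma\mapsto\sigma+\frac12$ therefore acts as
\[
(T_1,T_2,T_5,T_6,T_7,T_8)\mapsto(T_3,\ s^{-1}T_4,\ T_7,\ s^{-1}T_8,\ s^{-1}T_5,\ T_6).
\]
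It turns \eqref{T1} and \eqref{T2} into
\begin{gather}
T_3T_4=\ul{T_7}\ol{T_8}+t^{1/2}T_5T_6=T_7T_8+q^{-2\theta_t}t^{1/2}\ul{T_5}\ol{T_6},\label{T3}\\
\begin{aligned}
\ul{T_3}T_4&=\ul{T_7}T_8+q^{-\theta_t-\theta_0-1/4}t^{1/2}\ul{T_5}T_6,\\
T_3\ul{T_4}&=\ul{T_7}T_8+q^{-\theta_t+\theta_0-1/4}t^{1/2}\ul{T_5}T_6.
\end{aligned}\label{T4}
\end{gather}

Now pass from $T_i$ to $\tau_i$. The constant in \eqref{tauT} contributes the same factor to each of the pairs $(1,2)$, $(3,4)$, $(5,6)$, $(7,8)$, so only the power $t^{-\theta_t^2-\theta_0^2}$ matters. Equations \eqref{T2} and \eqref{T4} become \eqref{b5}--\eqref{b8}. Equations \eqref{T1} and \eqref{T3} become
\begin{alignat*}{2}
\tau_1\tau_2&=\tau_5\tau_6+q^{2\theta_t-2\theta_1}t\,\ul{\tau_7}\ol{\tau_8},&\qquad\tau_3\tau_4&=\tau_5\tau_6+q^{2\theta_t}\ul{\tau_7}\ol{\tau_8},\\
\tau_1\tau_2&=\ul{\tau_5}\ol{\tau_6}+t\,\tau_7\tau_8,&\tau_3\tau_4&=q^{-2\theta_t}\ul{\tau_5}\ol{\tau_6}+\tau_7\tau_8.
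\end{alignat*}
The first row implies \eqref{b1} and \eqref{b3}. The second implies \eqref{b2} and \eqref{b4}.
\end{proof}

The parameters of $q$PVI are those of \cite[Proposition 3.1]{JNS}, with $\theta_\infty$ replaced by $\theta_\infty+\frac12$ as in the conjecture:
\begin{gather*}
a_1=a_4=q^{-2\theta_1-1},\qquad a_2=q^{-2\theta_t-2\theta_1-1},\qquad a_3=q^{-1},\\
b_1=q^{-\theta_0-\theta_t-\theta_1},\qquad b_2=q^{\theta_0-\theta_t-\theta_1},\qquad b_3=q^{\theta_\infty-1/2},\qquad b_4=q^{-\theta_\infty-1/2}.
\end{gather*}
To form ratios we need that no $\tau_i$ vanishes identically in $t$. Since the exponents $(\sigma+n)^2$ are distinct, the leading terms of \eqref{tau} show that $\tau\equiv0$ only if $\mathcal C(\sigma+n)=0$ for all $n$. It is therefore enough that none of the numbers $q^{\theta_1\pm\theta_\infty\pm\sigma}$, $q^{\theta_t\pm\theta_0\pm\sigma}$ lies in $q^{\Z/2}$.

\begin{thm}\label{thm-sol}
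If no $\tau_i$ vanishes identically, then
\begin{equation}\label{yz}
y=q^{-2\theta_1-1}t\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad z=-q^{\theta_t-\theta_1-1}t\,\frac{\ul{\tau_7}\tau_8}{\ul{\tau_5}\tau_6}
\end{equation}
are meromorphic functions of $\log t\in\C$ and satisfy the $q$PVI equation
\[
\frac{y\ol y}{a_3a_4}=\frac{(\ol z-tb_1)(\ol z-tb_2)}{(\ol z-b_3)(\ol z-b_4)},\qquad
\frac{z\ol z}{b_3b_4}=\frac{(y-ta_1)(y-ta_2)}{(y-a_3)(y-a_4)}.
\]
\end{thm}
\begin{proof}
Equations \eqref{b5}--\eqref{b8} at time $qt$ read
\begin{alignat*}{2}
\tau_5\ol{\tau_6}\,(\ol z-b_3)&=-b_3\,\tau_1\ol{\tau_2},&\qquad\tau_5\ol{\tau_6}\,(\ol z-tb_1)&=-tb_1q^{\theta_t}\tau_3\ol{\tau_4},\\
\tau_5\ol{\tau_6}\,(\ol z-b_4)&=-b_4\,\ol{\tau_1}\tau_2,&\tau_5\ol{\tau_6}\,(\ol z-tb_2)&=-tb_2q^{\theta_t}\ol{\tau_3}\tau_4.
\end{alignat*}
So both sides of the first equation equal $q^{1-2\theta_1}t^2\,\tau_3\tau_4\ol{\tau_3}\,\ol{\tau_4}/(\tau_1\tau_2\ol{\tau_1}\,\ol{\tau_2})$. Equations \eqref{b1}--\eqref{b4} read
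\begin{align*}
\tau_1\tau_2\,(y-a_3)&=-a_3(1-q^{-2\theta_1}t)\,\tau_5\tau_6,\\
\tau_1\tau_2\,(y-a_4)&=-a_4(1-q^{-2\theta_t}t)\,\ul{\tau_5}\ol{\tau_6},\\
\tau_1\tau_2\,(y-ta_1)&=ta_1q^{2\theta_t}(1-q^{-2\theta_1}t)\,\ul{\tau_7}\ol{\tau_8},\\
\tau_1\tau_2\,(y-ta_2)&=ta_2q^{2\theta_t}(1-q^{-2\theta_t}t)\,\tau_7\tau_8.
\end{align*}
So both sides of the second equation equal $q^{2\theta_t-2\theta_1}t^2\,\ul{\tau_7}\tau_7\tau_8\ol{\tau_8}/(\ul{\tau_5}\tau_5\tau_6\ol{\tau_6})$.
\end{proof}

When $q^{2\theta_\infty}\neq1$, equations \eqref{b5} and \eqref{b6} also give
\[
z=\frac{\ul{\tau_1}\tau_2-\tau_1\ul{\tau_2}}{q^{1/2+\theta_\infty}\ul{\tau_1}\tau_2-q^{1/2-\theta_\infty}\tau_1\ul{\tau_2}}.
\]
Thus \eqref{yz} is the same pair of functions as in \cite[Theorem 3.3]{JNS}.

\subsection{Connection formula}
Put
\[
\theta'=(\theta_\infty,\theta_t,\theta_1,\theta_0),\qquad t'=q^{2\theta_1+2\theta_t}/t.
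\]
The series $T(\theta';\sigma',s',t')$ converges for large $|t|$. We show that it describes the continuation of $T(\theta;\sigma,s,t)$ to that region. The corresponding statement for $\tau$ follows from \eqref{tauT}.

\begin{thm}\label{thm-conn}
Let $m$ be given by \eqref{m}, and let
\[
u=(q^\sigma,q^{-\sigma}),\qquad u'=(q^{\theta_t-\theta_1-\sigma'},\ q^{\theta_t-\theta_1+\sigma'}),\qquad v_1v_2=q^{-2\theta_1}t.
\]
Assume that $(u,v,m)$ and $(u',v,m)$ are regular, and that the elliptic function
\begin{equation}\label{ell}
\frac{\Theta(u_1/x)\,\Theta(u_2/x)\,\Theta(u_1'/x)\,\Theta(u_2'/x)}{\Theta(m_1/x)\,\Theta(m_2/x)\,\Theta(m_3/x)\,\Theta(m_4/x)}
\end{equation}
takes the same value at $x=v_1$ and $x=v_2$. Define $s,s'$ by
\begin{equation}\label{ss}
s\,t^{2\sigma}=\prod_{j=1}^2\frac{\Theta(v_j/u_1)\,\Theta(m_j/u_2)}{\Theta(v_j/u_2)\,\Theta(m_j/u_1)},\qquad
s'\,t'^{\,2\sigma'}=\prod_{j=1}^2\frac{\Theta(u_1'/v_j)\,\Theta(u_2'/m_{j+2})}{\Theta(u_2'/v_j)\,\Theta(u_1'/m_{j+2})}.
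\end{equation}
Then
\[
t^{-\sigma^2}\,T(\theta;\sigma,s,t)=\Upsilon\cdot t'^{\,-\sigma'^2}\,T(\theta';\sigma',s',t'),
\]
where
\[
\Upsilon=\prod_{i,j=1}^2\frac{\gamma(m_j/u_i)\,\gamma(m_{j+2}/u_i')\,\gamma(v_j/m_i)\,\gamma(v_j/m_{i+2})}{\gamma(v_j/u_i)\,\gamma(v_j/u_i')}.
\]
\end{thm}
\begin{proof}
By \eqref{psi}, the left side is $\Sc(u,v,m)$. Rescale the triple $(u'^{-1},v^{-1},m^\vee)$ by $q^{\theta_t-\theta_1}$. Its first list becomes $(q^{\sigma'},q^{-\sigma'})$ and its masses become
\[
(q^{-\theta_1-\theta_0},\ q^{-\theta_1+\theta_0},\ q^{\theta_t-\theta_\infty},\ q^{\theta_t+\theta_\infty}).
\]
These are the masses for $\theta'$, up to the order within $M_1$ and $M_2$. For this triple \eqref{psi} gives the time $t'$ and the ratio of twists $s'$. Hence $\Sc(u'^{-1},v^{-1},m^\vee)=t'^{\,-\sigma'^2}T(\theta';\sigma',s',t')$, and the theorem is the case $N=2$ of Corollary \ref{cor-conn}.
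\end{proof}

The substitution $(t,v_1)\mapsto(qt,qv_1)$ preserves the assumptions and changes none of $\sigma,s,\sigma',s'$. So the data $(\sigma',s')$ at infinity are constant along each orbit $q^\Z t$. It remains to construct them from the data at zero.

\begin{prop}
For $(\theta,\sigma,s,\log t)$ in an open dense set, there exist $v$ and $\sigma'$ satisfying the assumptions of Theorem \ref{thm-conn} and the first equation of \eqref{ss}.
\end{prop}
\begin{proof}
Work on the connected open dense set where \eqref{gen} holds and $q^{-2\theta_1}t,\,q^{-2\theta_t}t\notin q^\Z$. Let $B\in\Oc(q^{-2\theta_1}t)$ be determined by
\[
B(q^{1/2}u_1)=s\,t^{2\sigma}\,\Theta[M_1/u_1],\qquad B(q^{1/2}u_2)=\Theta[M_1/u_2].
\]
It is a multiple of $\vartheta(x/v_1)\vartheta(x/v_2)$ with $v_1v_2=q^{-2\theta_1}t$, and the first equation of \eqref{ss} holds. Let $D$ be as in \eqref{ABCD}. If $D\neq0$, it is a multiple of $\vartheta(x/u_1')\vartheta(x/u_2')$ with $u_1'u_2'=q^{2\theta_t-2\theta_1}$. This defines $\sigma'$. If both triples are regular, then $AD/\Delta=1$ at the zeros of $B$, which is the condition on \eqref{ell}.

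The functions $B$ and $D$ depend holomorphically on the parameters. The construction fails only if $D=0$, or $B$ or $D$ has a multiple zero, or two of $B,D,\Delta$ have a common zero. These are analytic conditions, so one successful example suffices. Take $\theta,\sigma,\sigma'$ generic. Let $v_1$ and $v_2$ be points near $u_1$ and $u_1'$, respectively, at which \eqref{ell} takes the same small nonzero value. Both triples are then regular. By uniqueness in \eqref{ABCD}, the construction applied to the corresponding $(s,t)$ returns these $v$ and $u'$, up to order and powers of $q$.
\end{proof}

\subsection{Resonant exponents}
When $q^{2\sigma}\in q^\Z$, individual terms of \eqref{tau} have poles. These poles cancel if $s$ is tuned together with $\sigma$.

\begin{prop}\label{prop-log}
Let $q^{2\sigma_0}=q^l$ with $l\in\Z$, and put $s=t^{l-2\sigma_0}e^{c(\sigma-\sigma_0)}$. Then $\Pi\tau$ is holomorphic at $\sigma=\sigma_0$ for all $(\theta,c,\log t)\in\C^6$. The limits of $\tau_1,\dots,\tau_8$ as $\sigma\to\sigma_0$ satisfy \eqref{b1}--\eqref{b8}, and Theorem \ref{thm-sol} applies to them.
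\end{prop}
\begin{proof}
The coefficients of negative powers of $\sigma-\sigma_0$ in the Laurent expansion of $\Pi T$ are entire in $(\theta,c,\log t)$. It is enough to show that they vanish on some open set.

Take $(\theta,t,v_1)$ generic and $v_2=q^{-2\theta_1}t/v_1$. The twist
\[
s=t^{-2\sigma}\psi(q^{1/2+\sigma})/\psi(q^{1/2-\sigma})
\]
given by \eqref{psi} equals $t^{l-2\sigma_0}$ at $\sigma=\sigma_0$. So it has the stated form, with $c$ a holomorphic function of $(\theta,t,\sigma,v_1)$. At $\sigma=\sigma_0$,
\[
c=-2\log t+2\log q\cdot\frac{x\psi'(x)}{\psi(x)}\Big|_{x=q^{1/2+\sigma_0}}.
\]
This has a pole at $v_1=q^{\sigma_0}$, so it is not constant in $v_1$. Near a generic point we may therefore use $c$ as a coordinate in place of $v_1$. By \eqref{Sc} and Theorem \ref{thm-dual},
\[
t^{-\sigma^2}T=g\bigl[M_1U^*+UM_2^*+V(M-U-V)^*-U(M-V)^*\bigr]\,\D(v,u,m).
\]
The term $UU^*$ has cancelled, and $u$ enters $\D(v,u,m)$ only through its time and twists. By Theorem \ref{thm-an}, the right side is holomorphic at $\sigma=\sigma_0$. This proves the first claim.

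The same $s$ serves for $\sigma_0\pm\frac12$, and $s$ is invariant under $t\mapsto qt$. Hence we may pass to the limit in Theorem \ref{thm-bilin}. The proof of Theorem \ref{thm-sol} uses only the bilinear equations.
\end{proof}

\appendix
\section{Toeplitz operators}

Here we prove Theorem \ref{thm-dual}. Since the regular triples form a connected set, we may assume that all entries of $u,v,m$ have modulus close to $1$. Then $|\zeta_0|,|\zeta_\infty|<1$ for both $(u,v,m)$ and $(v,u,m)$. Moreover $A_+,B_+,\Delta_+$ have no zeros in $|x|\le1$, and $A_-,B_-,\Delta_-$ have none in $1\le|x|\le\infty$.

For $F=\sum F_nx^n$ holomorphic near $|x|=1$, let $\Tp(F)=(F_{i-j})_{i,j\ge0}$ be the Toeplitz operator on $\ell^2(\Z_{\ge0})$. We have
\begin{equation}\label{toep}
\bigl(\Tp(FG)-\Tp(F)\Tp(G)\bigr)_{ij}=\sum_{l\ge0}F_{i+l+1}G_{-l-j-1}.
\end{equation}
This operator is of trace class. It vanishes if $F$ has no positive Fourier modes or $G$ has no negative ones. In particular $\Tp(A)=\Tp(A_-)\Tp(A_+)$ has the inverse $\Tp(A_+^{-1})\Tp(A_-^{-1})$, and likewise for $B$. With $C,D$ as in \eqref{ABCD}, define the normalized Schur complement
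\[
K_A=\Tp(A_-/\Delta_-)\,\bigl(\Tp(D)-\Tp(C)\Tp(A)^{-1}\Tp(B)\bigr)\,\Tp(A_+/\Delta_+).
\]

\begin{lem}\label{lem-schur}
The operator $K_A-1$ is of trace class, and $\det K_A=\D(u,v,m)$.
\end{lem}
\begin{proof}
Let $f$ be as in \eqref{f}, and put $h=CA_-/(A_+\Delta_-)$. Then $1+hf=AD/\Delta$, so
\[
K_A=\Tp(AD/\Delta)-\Tp(h)\Tp(f)=1+\Tp(hf)-\Tp(h)\Tp(f).
\]
By \eqref{toep}, $K_A-1$ is the product of the Hankel matrices $(h_{i+j+1})$ and $(f_{-i-j-1})$.

The poles of $f=\varphi_0B/A$ in $0<|x|<1$ are the points of $q^{L_+}$. By quasi-periodicity, $xf(x)=O(|\zeta_0|^k)$ on $|x|=|q|^k$. Shrinking the contour gives
\[
f_{-n-1}=\sum_{\xi\in L_+}\mu(\xi)q^{n\xi}\qquad(n\ge0).
\]
The poles of $h=\varphi_\infty C/A$ in $1<|y|<\infty$ are the points of $q^{L_-}$, and $h(y)/y=O(|\zeta_\infty|^k)$ on $|y|=|q|^{-k}$. The function $h+1/f=DA_-^2/(B\Delta_-)$ is regular at these poles. Expanding the contour gives
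\[
h_{n+1}=\sum_{\eta\in L_-}\nu(\eta)q^{-n\eta}\qquad(n\ge0).
\]
Let $\mathbf e(x)=(1,x,x^2,\dots)^{\mathrm t}$. The two Hankel matrices are thus
\[
\int\mathbf e(1/y)\mathbf e(1/y)^{\mathrm t}\,d\nu(y)\qquad\text{and}\qquad\int\mathbf e(x)\mathbf e(x)^{\mathrm t}\,d\mu(x),
\]
where the sums converge absolutely in trace norm. Since $\mathbf e(1/y)^{\mathrm t}\mathbf e(x)=(1-x/y)^{-1}$, the Cauchy--Binet formula shows that $\tr\bigwedge^r(K_A-1)$ is the term $\D_r$ of \eqref{Dsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
The exchange of $u$ and $v$ replaces $(A,B,C,D)$ by $(B,A,-D,-C)$. By Lemma \ref{lem-schur}, $\D(v,u,m)=\det K_B$, where
\[
K_B=\Tp(B_-/\Delta_-)\,\bigl(\Tp(D)\Tp(B)^{-1}\Tp(A)-\Tp(C)\bigr)\,\Tp(B_+/\Delta_+).
\]
The middle factor equals $\bigl(\Tp(D)-\Tp(C)\Tp(A)^{-1}\Tp(B)\bigr)\Tp(B)^{-1}\Tp(A)$. With $p=B_-/A_-$ and $r=\Delta_+/(A_+B_+)$, it follows that
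\[
K_B=\Tp(p)K_A\Tp(p)^{-1}\cdot\Tp(p)\Tp(r)\Tp(p)^{-1}\Tp(r)^{-1}.
\]
Here $\Tp(p)=e^{\Tp(\log p)}$ and $\Tp(r)=e^{\Tp(\log r)}$. The Pincus--Helton--Howe formula \cite{HH} states that $\det(e^Xe^Ye^{-X}e^{-Y})=e^{\tr[X,Y]}$ for bounded operators $X,Y$ whose commutator is of trace class. Together with \eqref{toep} it gives
\[
\det K_B=\det K_A\cdot\exp\sum_{n\ge1}n\,(\log p)_{-n}(\log r)_n.
\]
A factor $(q^{1/2}a/x;q)_\infty$ of $p$ and a factor $(q^{1/2}x/b;q)_\infty$ of $r$ contribute
\[
\exp\sum_{n\ge1}\frac{(qa/b)^n}{n(1-q^n)^2}=\frac1{g(a/b)}.
\]
Counted with signs, $a$ runs over $V-U$ and $b$ over $M-U-V$. Therefore
\[
\det K_A=g[(V-U)(M-U-V)^*]\,\det K_B.\qedhere
\]
\end{proof}

\end{document}
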